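\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A variational proof for projection schemes]{A variational proof of the fixed point theorem for projection schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Fixed point property, nonexpansive mappings, projection schemes, Ekeland's variational principle, variable Lebesgue spaces}

\subjclass[2020]{47H09, 47H10, 46B20, 46E30}

\begin{abstract}
We give a short proof of the criterion of Dom\'{\i}nguez Benavides, Jap\'on and Lin for the fixed point property (FPP) in a Banach space with a projection scheme $\PP$. An Ekeland-type selection produces a decreasing sequence of invariant sets, and we show that approximate fixed points taken from these sets converge in norm. The same argument weakens the hypothesis $\Delta(\PP)<1/(1+2K(\PP))$ of the criterion to $\Delta(\PP)<1$, which is optimal.

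As an application, we recover the characterization of the variable Lebesgue spaces with the FPP.
\end{abstract}

\maketitle

\section{Introduction}

A mapping $T$ is nonexpansive if $\|Tx-Ty\|\le\|x-y\|$ for all $x,y$ in its domain. A Banach space has the fixed point property (FPP) when none of its nonempty closed bounded convex subsets carries a nonexpansive self-mapping without fixed points.

The classical theorems of Browder, G\"ohde and Kirk \cite{Br,Go,Ki} give the FPP for uniformly convex spaces, and a proof for all reflexive spaces has recently been announced \cite{OAI}. The first nonreflexive example was a renorming of $\ell_1$ found by P.K. Lin \cite{Lin08}. His method was developed in \cite{BJ,CS,HJ,Lin10}, and then by Dom\'{\i}nguez Benavides, Jap\'on and Lin \cite{DJL}, who formulated it for a family of projections $\PP$ called a projection scheme. Their main result \cite[Theorem 5.4]{DJL} states that a space with a premonotone boundedly complete scheme has the FPP, provided that it is $\PP$-almost uniformly convex, it is of $\PP$-asymptotically $\ell_1$-type, and
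\begin{equation}\label{old}
\Delta(\PP)<\frac{1}{1+2K(\PP)}.
\end{equation}
All these terms are recalled in Section \ref{pre}.

\medskip

Our purpose is to give a simpler proof of this theorem. The new proof needs only $\Delta(\PP)<1$, whereas the bound in \eqref{old} is at most $1/3$ in infinite dimension.

The difficulty is the following. If an approximate fixed point sequence $(x_n)$ has $\PP$-limit $x$ and positive radius $\lim_n\|x_n-x\|$, then Lin's convex combinations $(1-\lambda)x_m+\lambda x_N$ lead to a sequence of smaller radius. However, the gain depends on the sequence, and a sequence of least radius is not available. The proof in \cite{DJL} therefore makes the gain uniform. It passes to a set with no small invariant subsets, works with two nested infima of radii, and compares pairs of sequences through iterated limits and through head and tail estimates for the difference of their $\PP$-limits. These estimates are the source of the constant in \eqref{old}.

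We dispense with all of these steps. Our observation is that the gain and the displacement from $x_m$ are both proportional to $\lambda$, and that neighborhoods of invariant sets are again invariant. Hence the iteration behind Ekeland's variational principle \cite{Ek} (see also \cite{BB}) can be run on the invariant sets, with the one-sided Hausdorff distance as the penalty. After that, one sequence and one value of $\lambda$, however small, finish the proof.

\medskip

Section \ref{pre} collects the definitions. In Section \ref{nested} we find a $\PP$-convergent approximate fixed point sequence running through any decreasing sequence of invariant sets. This is Edelstein's asymptotic center argument \cite{Ed}, adapted as in \cite[Section 4]{DJL} but without measures of noncompactness. Section \ref{mainsection} contains the variational lemma and the proof of the criterion (Theorem \ref{main}). The only fixed point theorem used is the Banach contraction principle, and no result of \cite{DJL} is assumed.

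The last two sections are not needed for the criterion. In Section \ref{VLS} we deduce the characterization, due to \cite{DJL}, of the variable Lebesgue spaces with the FPP. In Section \ref{further} we discuss the optimality of the constant and a wider class of mappings.

\section{Preliminaries: invariant sets and projection schemes}\label{pre}

Throughout, $X$ is a Banach space with closed unit ball $B_X$ and unit sphere $S_X$.

\subsection{Invariant sets}

Fix a nonempty closed bounded convex set $C\subset X$ and a nonexpansive mapping $T:C\to C$. By an \emph{invariant set} we always mean a nonempty closed convex set $H\subset C$ with $T(H)\subset H$. We call $(x_n)\subset C$ an approximate fixed point sequence (a.f.p.s.) if $\|Tx_n-x_n\|\to0$. We need two standard facts.

\begin{itemize}
\item[(F1)] Every invariant set $H$ contains an a.f.p.s. Indeed, choose $w\in H$ and take the fixed points of the contractions $z\mapsto \frac1n w+(1-\frac1n)Tz$ of $H$.

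\item[(F2)] Let $f(z)=\limsup_n\|x_n-z\|$ for an a.f.p.s. $(x_n)$, or $f(z)=\dist(z,H)$ for an invariant set $H$. Then $f$ is convex and $1$-Lipschitz, and $f(Tz)\le f(z)$ on $C$. Hence every nonempty intersection of sets of the form $\{z\in C:f(z)\le a\}$ is invariant.
\end{itemize}

\subsection{Projection schemes}

The following notions come from \cite{DJL}.

\begin{definition}
A \emph{projection scheme} on $X$ is a family $\PP=\{P_k:1\le k\le\omega\}$ of bounded linear projections such that $P_kP_l=P_{\min\{k,l\}}$ for all $k,l\le\omega$, $P_kx\to P_\omega x$ for all $x\in X$, and $I-P_\omega$ has finite rank. We write
$$Q_k=I-P_k\quad(1\le k\le\omega),\qquad K(\PP)=\sup_k\|P_k\|.$$
A sequence $(x_n)$ is \emph{$\PP$-convergent} to $x$ if $\|Q_\omega(x_n-x)\|\to0$ and $\|P_k(x_n-x)\|\to0$ for each $k\in\N$.

The scheme is \emph{premonotone} if $\|Q_k\|\le1$ for all $k\in\N$. It is \emph{boundedly complete} if each bounded sequence $(u_k)$ with $P_ku_l=u_k$ for $k\le l<\omega$ has the form $u_k=P_ku$ for some $u\in P_\omega(X)$.
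\end{definition}

\begin{definition}\label{AUC}
The space $X$ is \emph{$\PP$-almost uniformly convex} ($\PP$-AUC) if each $P_k$, $k\in\N$, is a sum $A_k+B_k$ of bounded projections, where $B_k$ has finite rank and $A_k$ has this property: for each $\epsilon>0$ there is $\gamma>0$ such that
$$
u,v\in B_X,\quad \|A_k(u-v)\|\ge\epsilon\quad\Longrightarrow\quad\Big\|\frac{u+v}2\Big\|<1-\gamma .
$$
\end{definition}

\begin{definition}
Let $\mathcal S_1(X)$ be the set of sequences $(u_n)$ that are $\PP$-convergent to $0$ and satisfy $\limsup_n\|u_n\|=1$. For $k\in\N$ and $\lambda\in[0,1]$, put
\begin{align*}
S(P_k)&=\inf\big\{\limsup_n\|u_n+v\|:\ (u_n)\in\mathcal S_1(X),\ v\in S_X,\ P_kv=0\big\},\\
\Delta_{P_k}(\lambda)&=\sup\big\{\limsup_n\|u_n+\lambda v\|-1:\ (u_n)\in\mathcal S_1(X),\ v\in S_X,\ P_kv=v\big\}.
\end{align*}
An empty infimum is read as $2$ and an empty supremum as $0$. The space $X$ is of \emph{$\PP$-asymptotically $\ell_1$-type} if $S(P_k)\to2$. Finally,
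$$\Delta(\PP)=\sup_{k\in\N}\ \limsup_{\lambda\to0^+}\frac{\Delta_{P_k}(\lambda)}{\lambda}.$$
\end{definition}

\section{$\PP$-almost uniform convexity and decreasing sequences of invariant sets}\label{nested}

Almost uniform convexity and bounded completeness enter the proof only through the next lemma.

\begin{lemma}\label{afps}
Let $\PP$ be boundedly complete and let $X$ be $\PP$-AUC. Given invariant sets $H_1\supset H_2\supset\cdots$, there is a $\PP$-convergent a.f.p.s. $(x_n)$ with $x_n\in H_n$ for all $n$.
\end{lemma}

\begin{proof}
Take any a.f.p.s. $(y_j)$ in $C$ and let $\psi(z)=\limsup_j\|y_j-z\|$. The numbers $a_n=\inf_{H_n}\psi$ increase to a finite limit $a$. By (F1) and (F2) we can choose
$$x_n\in H_n\quad\text{with}\quad\psi(x_n)\le a+1/n\quad\text{and}\quad\|Tx_n-x_n\|\le1/n .$$
If $a=0$, then $(x_n)$ converges in norm, since $\|x_n-x_m\|\le\psi(x_n)+\psi(x_m)$. So assume $a>0$.

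Fix $k\in\N$ and $\epsilon>0$, and let $\gamma$ correspond to $\epsilon/(a+2)$ in Definition \ref{AUC}. Suppose that $\|A_k(x_n-x_m)\|\ge\epsilon$ for some $m>n$. For large $j$, the vectors $y_j-x_n$ and $y_j-x_m$, divided by $a+2/n$, belong to $B_X$. Since $(x_n+x_m)/2\in H_n$, we obtain
$$a_n\le\psi\Big(\frac{x_n+x_m}2\Big)\le(1-\gamma)(a+2/n).$$
This is impossible for large $n$. Thus $(A_kx_n)_n$ is a Cauchy sequence.

The operators $B_k$ and $Q_\omega$ have finite rank. Hence, along a diagonal subsequence, $P_kx_n\to u_k$ for each $k\in\N$ and $Q_\omega x_n\to v\in Q_\omega(X)$. As the sets decrease, the $n$th term of the subsequence still lies in $H_n$. The sequence $(u_k)$ is bounded, because $K(\PP)<\infty$ by uniform boundedness, and $P_ku_l=u_k$ for $k\le l$. So $u_k=P_ku$ for some $u\in P_\omega(X)$, and the subsequence is $\PP$-convergent to $u+v$.
\end{proof}

\section{The tail radius and the fixed point property: main result}\label{mainsection}

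In this section $\PP$ is a premonotone projection scheme on $X$. We first introduce the quantity to be minimized and the penalty.

\begin{definition}
For nonempty bounded sets $G,H\subset X$, the \emph{tail radius} of $H$ and the \emph{excess} of $G$ over $H$ are
$$
\tau(H)=\lim_{k\to\infty}\ \inf_{y\in X}\ \sup_{z\in H}\|Q_k(z-y)\|,\qquad e(G,H)=\sup_{z\in G}\dist(z,H).
$$
\end{definition}

The limit exists because $\|Q_{k+1}v\|=\|Q_{k+1}Q_kv\|\le\|Q_kv\|$. The excess satisfies the triangle inequality $e(F,H)\le e(F,G)+e(G,H)$, and $\|Q_k\|\le 1$ gives
\begin{equation}\label{lip}
\tau(G)\le\tau(H)+e(G,H).
\end{equation}

The following lemma is an Ekeland principle for invariant sets. A decreasing sequence of sets takes the place of the limit point, so we do not need their intersection to be nonempty.

\begin{lemma}\label{ekeland}
For every $\kappa>0$ there are invariant sets $H_1\supset H_2\supset\cdots$ and numbers $\epsilon_n\to0$ such that
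\begin{equation}\label{min}
\tau(H_n)\le\tau(G)+\kappa\,e(G,H_n)+\epsilon_n
\end{equation}
for every $n$ and every invariant set $G$.
\end{lemma}

\begin{proof}
Let $G_0=C$. Choose inductively an invariant set $G_n$ which minimizes $\tau(\cdot)+\kappa\,e(\cdot,G_{n-1})$ to within $2^{-n}$. That is,
$$
\tau(G_n)+\kappa\,e(G_n,G_{n-1})\le\tau(G)+\kappa\,e(G,G_{n-1})+2^{-n}
$$
for all invariant $G$. Taking $G=G_{n-1}$ and summing, we get $\sum_ne(G_n,G_{n-1})<\infty$. For arbitrary $G$, the triangle inequality gives
$$\tau(G_n)\le\tau(G)+\kappa\,e(G,G_n)+2^{-n}.$$
Now put
$$\delta_n=\sum_{j>n}e(G_j,G_{j-1}),\qquad H_n=\{z\in C:\dist(z,G_n)\le\delta_n\}.$$
These sets are invariant by (F2), and they decrease because $\delta_{n+1}+e(G_{n+1},G_n)=\delta_n$. Since $\tau(H_n)\le\tau(G_n)+\delta_n$ by \eqref{lip}, and $e(G,G_n)\le e(G,H_n)+\delta_n$, inequality \eqref{min} holds with $\epsilon_n=2^{-n}+(1+\kappa)\delta_n$.
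\end{proof}

Next we record what the coefficients $S(P_k)$ and $\Delta(\PP)$ say about a single sequence. Inequality \eqref{hom} below is \cite[Lemma 5.2]{DJL}, which we reprove directly.

\begin{lemma}\label{estimates}
Let $X$ be of $\PP$-asymptotically $\ell_1$-type, and let $(x_n)$ be bounded and $\PP$-convergent to $x$. Put $\varphi(z)=\limsup_n\|x_n-z\|$ for $z\in X$, and $r=\varphi(x)$.
\begin{itemize}
\item[(a)] For every nonempty bounded set $G$, we have $\tau(G)\le\sup_G\varphi-r$.
\item[(b)] If a bounded set $H$ contains $x_n$ for all large $n$, then $r\le\tau(H)$.
\item[(c)] If $r>0$, then for every $v\in X$,
$$\limsup_{\lambda\to0^+}\frac{\varphi(x+\lambda v)-r}{\lambda}\le\Delta(\PP)\|P_\omega v\|+\|Q_\omega v\|.$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $u_n=x_n-x$ and $c_k=S(P_k)-1$, so that $c_k\le1$ and $c_k\to1$. If $P_kv=0$, then
\begin{equation}\label{hom}
\varphi(x+v)\ge c_k(r+\|v\|).
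\end{equation}
This is clear if $r=0$ or $v=0$. Otherwise, put $b=\|v\|$ and take norms in
$$(r+b)\Big(\frac{u_n}r-\frac vb\Big)=(u_n-v)+\frac br\,u_n-\frac rb\,v$$
to get $(r+b)S(P_k)\le\varphi(x+v)+b+r$, as required.

Given $z\in X$, apply \eqref{hom} to $v=Q_k(z-x)$. Since $P_ku_n\to0$,
$$
\varphi(z)\ \ge\ \limsup_n\|Q_k(x_n-z)\|\ =\ \varphi(x+v)\ \ge\ c_k\big(r+\|Q_k(z-x)\|\big).
$$
Taking the supremum over $z\in G$ and letting $k\to\infty$ proves (a). The same line shows that $\limsup_n\|Q_k(x_n-z)\|\ge c_kr$ for all $z\in X$ as soon as $c_k\ge0$, which proves (b).

For (c), the definition of $\Delta_{P_k}$, applied to $(u_n/r)$, gives for small $\lambda>0$
$$
\varphi(x+\lambda v)\le\varphi(x+\lambda P_kv)+\lambda\|Q_kv\|\le r+r\,\Delta_{P_k}\Big(\frac{\lambda\|P_kv\|}r\Big)+\lambda\|Q_kv\|.
$$
So the upper limit in (c) is at most $\Delta(\PP)\|P_kv\|+\|Q_kv\|$. Let $k\to\infty$.
\end{proof}

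We can now prove the criterion. Since \eqref{old} implies condition (3) below, the statement contains \cite[Theorem 5.4]{DJL}.

\begin{theorem}\label{main}
Suppose that a Banach space $X$ has a premonotone boundedly complete projection scheme $\PP$ for which
\begin{enumerate}
\item $X$ is $\PP$-AUC,
\item $X$ is of $\PP$-asymptotically $\ell_1$-type, and
\item $\Delta(\PP)<1$.
\end{enumerate}
Then $X$ has the FPP.
\end{theorem}

\begin{proof}
Let $T:C\to C$ be as in Section \ref{pre}, and fix $\kappa>0$ with $\Delta(\PP)<1-4\kappa$. Take $H_n$ and $\epsilon_n$ from Lemma \ref{ekeland}. By Lemma \ref{afps}, there is an a.f.p.s. $x_n\in H_n$ which is $\PP$-convergent to some $x\in X$. Write $u_n=x_n-x$. After passing to a subsequence, $r=\lim_n\|u_n\|$ exists and we still have $x_n\in H_n$. It suffices to show that $r=0$, for then $x\in C$ and $Tx=x$.

Suppose that $r>0$, and let $\varphi(z)=\limsup_n\|x_n-z\|$. Since $\|Q_\omega u_n\|\to0$ and $\|P_\omega u_n\|\to r$, Lemma \ref{estimates}(c) allows us to fix first a large $N$ and then $\lambda\in(0,1)$ such that
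$$\|u_N\|<2r\qquad\text{and}\qquad\varphi(x+\lambda u_N)<r+(1-4\kappa)\lambda r .$$
For all large $m$, the point $z_m=(1-\lambda)x_m+\lambda x_N$ of $C$ then satisfies
\begin{align*}
\varphi(z_m)&\le\varphi(x+\lambda u_N)+(1-\lambda)\|u_m\|<2r-4\kappa\lambda r,\\
\|z_m-x_m\|&\le\lambda\big(\|u_N\|+\|u_m\|\big)<3\lambda r .
\end{align*}
Fix $n$. As $x_m\in H_n$ for $m\ge n$, the set
$$G=\{z\in C:\ \varphi(z)\le2r-4\kappa\lambda r,\ \ \dist(z,H_n)\le3\lambda r\}$$
contains $z_m$ for large $m$, and so it is invariant by (F2). Lemma \ref{estimates}(a) gives $\tau(G)\le r-4\kappa\lambda r$. By Lemma \ref{estimates}(b) and \eqref{min},
$$r\le\tau(H_n)\le(r-4\kappa\lambda r)+3\kappa\lambda r+\epsilon_n=r-\kappa\lambda r+\epsilon_n .$$
Since $\lambda$ does not depend on $n$, letting $n\to\infty$ gives a contradiction.
\end{proof}

\section{The FPP for variable Lebesgue spaces}\label{VLS}

For completeness, we derive the principal application of the criterion. Let $(\Omega,\Sigma,\mu)$ be $\sigma$-finite, let $p:\Omega\to[1,\infty]$ be measurable, and write $\Omega_1=\{p=1\}$ and $\Omega_\infty=\{p=\infty\}$. The space $X=L^{p(\cdot)}(\Omega)$ consists of the measurable real functions for which $\|f\|=\inf\{\alpha>0:\rho(f/\alpha)\le1\}$ is finite, where
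$$\rho(f)=\int_{\Omega\setminus\Omega_\infty}|f(t)|^{p(t)}\,d\mu+\operatorname*{ess\,sup}_{\Omega_\infty}|f| .$$
We consider the condition
\begin{itemize}
\item[$(*)$] $p$ is essentially bounded on $\Omega\setminus\Omega_\infty$, and $\Omega_1\cup\Omega_\infty$ is a finite union of atoms, up to a null set.
\end{itemize}
With $\gamma_k=1+1/k$, define
$$P_kf=f\cdot1_{\{\gamma_k\le p<\infty\}},\qquad P_\omega f=f\cdot1_{\{1<p<\infty\}}.$$
This is the scheme of \cite[Section 6]{DJL}, except that we assign $\Omega_\infty$ to $Q_\omega$ rather than to $P_k$. The reason is that the estimate $\rho(\lambda f)\le\lambda^{\gamma_k}\rho(f)$, needed below on the range of $P_k$, fails for functions supported in $\Omega_\infty$.

\begin{lemma}\label{scheme}
Under $(*)$, this family $\PP$ satisfies the hypotheses of Theorem \ref{main}, with $\Delta(\PP)=0$.
\end{lemma}

\begin{proof}
Choose $q\in[2,\infty)$ with $p\le q$ a.e. on $\Omega\setminus\Omega_\infty$. Then $\rho(tf)\le t^q\rho(f)$ for $t\ge1$, so the convex function $t\mapsto\rho(tf)$ is finite and continuous for $f\in X$. Hence $\rho=1$ on $S_X$, and
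\begin{equation}\label{modular}
\|f\|^q\le\rho(f)\le\|f\|\qquad(f\in B_X).
\end{equation}
Note that $\rho(f+g)=\rho(f)+\rho(g)$ if $f$ and $g$ are disjointly supported and one of them vanishes on $\Omega_\infty$. Dominated convergence and \eqref{modular} give $P_kf\to P_\omega f$, so $\PP$ is a projection scheme. It is clearly premonotone, and it is boundedly complete by monotone convergence.

\medskip

(1) We take $A_k=P_k$ and $B_k=0$. Given $\epsilon\in(0,2]$, let $3\eta=(\epsilon/2)^q$. There is $c>0$ such that, for all $a,b\in\mathbb R$ and $s\in[\gamma_k,q]$,
$$
\frac{|a|^s+|b|^s}2-\Big|\frac{a+b}2\Big|^s\ge c\Big(\Big|\frac{a-b}2\Big|^s-\eta\big(|a|^s+|b|^s\big)\Big).
$$
Indeed, we may assume $|a|^s+|b|^s=1$. The left side is nonnegative, and by strict convexity it is positive on the compact set of such triples $(a,b,s)$ with $|(a-b)/2|^s\ge\eta$.

Let $f,g\in B_X$ with $\|P_k(f-g)\|\ge\epsilon$. Integrating over $\{\gamma_k\le p<\infty\}$ and using convexity elsewhere, we get
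$$1-\rho\Big(\frac{f+g}2\Big)\ge c\Big(\rho\Big(\frac{P_k(f-g)}2\Big)-2\eta\Big)\ge c\eta .$$
By \eqref{modular}, $\|(f+g)/2\|\le(1-c\eta)^{1/q}$.

\medskip

(2) Let $(f_n)\in\mathcal S_1(X)$ and $f\in S_X$ with $P_kf=0$. Passing to a subsequence, assume $\|f_n\|\to1$. For $l>k$ put $R_l=P_\omega-P_l$. If first $l$ and then $n$ are large, the normalizations $g$ of $R_lf_n$ and $h$ of $f-R_lf$ are as close as we wish to $f_n$ and $f$. They are disjointly supported, both lie in $\ker P_k$, and $g$ vanishes on $\Omega_\infty$. Therefore
$$\rho\big(2^{-1/\gamma_k}(g+h)\big)\ge\tfrac12\big(\rho(g)+\rho(h)\big)=1,$$
and $\|g+h\|\ge2^{1/\gamma_k}$. It follows that $S(P_k)\ge2^{1/\gamma_k}\to2$.

\medskip

(3) Let $(f_n)\in\mathcal S_1(X)$ and $f=P_kf\in S_X$. The functions $g_n=Q_kf_n/\max\{1,\|f_n\|\}$ lie in $B_X$, are disjoint from $f$, and satisfy $\|g_n-f_n\|\to0$. For $\lambda\in[0,1]$ we have $\rho(g_n+\lambda f)\le1+\lambda^{\gamma_k}$, and so $\|g_n+\lambda f\|\le1+\lambda^{\gamma_k}$ by convexity of $\rho$. Thus $\Delta_{P_k}(\lambda)\le\lambda^{\gamma_k}$ and $\Delta(\PP)=0$.
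\end{proof}

\begin{corollary}[\cite{DJL}]
For $X=L^{p(\cdot)}(\Omega)$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has the FPP;
\item[(ii)] $X$ contains no isometric copy of $\ell_1$;
\item[(iii)] condition $(*)$ holds.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma \ref{scheme} and Theorem \ref{main} show that (iii) implies (i), and (i) implies (ii) because $\ell_1$ fails the FPP. Suppose that $(*)$ fails. If $\Omega_1$ or $\Omega_\infty$ is not a finite union of atoms, it contains infinitely many disjoint sets of finite positive measure, which give an isometric copy of $\ell_1$ or $\ell_\infty$, respectively. If $p$ is not essentially bounded on $\Omega\setminus\Omega_\infty$, then $X$ contains $\ell_\infty$ isometrically \cite[Theorem 2.3]{DJ}. As $\ell_1$ embeds isometrically in $\ell_\infty$, (ii) fails in every case.
\end{proof}

\section{Consequences and further remarks}\label{further}

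\textbf{1. Optimality of the constant.}

\medskip

The space $\ell_1$, with its usual norm and its basis projections, satisfies every hypothesis of Theorem \ref{main} except (3), and it has $\Delta(\PP)=1$. It fails the FPP, since the right shift has no fixed point in $\{x\ge0:\|x\|_1=1\}$. So the bound in (3) cannot be relaxed.

\medskip

\textbf{2. Mappings of type (L).}

\medskip

It is observed in \cite[Section 7]{DJL} that the criterion extends to continuous mappings which satisfy (F1) and preserve the sublevel sets in $C$ of each function $\psi(z)=\limsup_n\|y_n-z\|$, where $(y_n)$ is an a.f.p.s. This is applied there to mappings of type (L). Our proof covers the same class after two changes of definition.

First, replace $\dist(z,H)$ by $\sup_\psi\big(\psi(z)-\sup_H\psi\big)^+$, where $\psi$ runs over these functions. This quantity is at most $\dist(z,H)$, and its sublevel sets are invariant. The excess becomes $\sup_\psi(\sup_G\psi-\sup_H\psi)^+$, which still satisfies the triangle inequality.

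Second, replace $\tau(H)$ by the infimum of $\sup_H\varphi-r$ over all $\PP$-convergent a.f.p.s. in $C$, in the notation of Lemma \ref{estimates}. Then \eqref{lip} is immediate, and so is part (a) of that lemma for an a.f.p.s. Part (b) persists because, by the original part (a), the new quantity is at least the tail radius. The proofs of Lemmas \ref{afps} and \ref{ekeland} and of Theorem \ref{main} now apply unchanged.

\end{document}
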